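\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\KL}{D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\WB}{WB}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{The minimax risk of predicting a Markov chain\\ with a given spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the next state of a stationary reversible Markov chain on
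$k\geq3$ states can be predicted from $n$ transitions, when the absolute spectral
gap is at least $\gamma\leq1/2$. Up to universal constants, the minimax risk in
relative entropy is
$\log(1+k^2/n)+(k^2/n)\log(1+\min\{n,1/\gamma\}/k^2)$.
Han, Jana, and Wu had found the dependence on $\gamma$ for two states, and had
obtained the parametric rate $k^2/n$ for gaps down to roughly $1/k$. Our formula
places the threshold at $1/k^2$, and it also proves their conjecture on very large
state spaces. The upper bound is attained by Witten--Bell smoothing, with no
knowledge of $\gamma$. We reduce the chain to independent samples by reading it
backwards, and we reduce independent samples to the binomial by the negative
association argument that Agrawal used for the empirical relative entropy.
\end{abstract}

\section{Introduction}

Suppose that we watch a Markov chain with an unknown transition matrix and must
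then announce a distribution for its next state. The natural forecast is a smoothed
histogram of the states that followed earlier visits to the current one. Its
quality depends on the number of those visits, which can be far below its mean if
the chain mixes slowly. The following quantity measures the cost of slow mixing.

\begin{definition}
Let $X_0,\dots,X_n$ be a stationary Markov chain on $[k]=\{1,\dots,k\}$ whose
transition matrix $M$ has rows $M_1,\dots,M_k$. A \emph{predictor} maps the
trajectory to a distribution $Q$ on $[k]$. Its \emph{risk} is
$\E\KL(M_{X_n}\|Q)$, where $\KL(p\|q)=\sum_jp_j\log(p_j/q_j)$ is the relative
entropy.\footnote{Logarithms are natural. The symbols $\lesssim$, $\gtrsim$,
$\asymp$, and $C$ involve only universal constants. In \cite{HJW23} the trajectory
has $n$ states rather than $n$ transitions, which does not affect the rates.}
We write
\[
 R_{k,n}=\inf_Q\,\sup\,\E\KL(M_{X_n}\|Q)\,,
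\]
with the supremum over all stationary chains on $[k]$. We write $R_{k,n}(\gamma)$
when the supremum is restricted to irreducible reversible chains with
\emph{absolute spectral gap} at least $\gamma$, meaning that all eigenvalues other
than $1$ lie in $[-1+\gamma,1-\gamma]$.
\end{definition}

A count of parameters suggests the rate $k^2/n$. However, Falahatgar, Orlitsky,
Pichapati, and Suresh \cite{FOPS16} showed that $R_{2,n}\asymp(\log\log n)/n$, and
Hao, Orlitsky, and Pichapati \cite{HOP18} extended the lower bound to more states.
To our knowledge the strongest results are the following, due to Han, Jana, and Wu.

\begin{theorem}[\cite{HJW23}]\label{thm:hjw}
\leavevmode
\begin{enumerate}
\item If $3\leq k\leq\sqrt n/C$, then $R_{k,n}\asymp\frac{k^2}n\log\frac n{k^2}$.
\item For two states,
$R_{2,n}(\gamma)\asymp\frac1n\max\{1,\log\log\min\{n,1/\gamma\}\}$.
\item $R_{k,n}(\gamma)\lesssim k^2/n$ if $\gamma\gtrsim(\log k/k)^{1/4}$, or if
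$k\gtrsim\log^6n$ and $\gamma\gtrsim\log^2(n+k)/k$. For fixed $k$, the rate
$O(1/n)$ holds if and only if $\gamma$ is bounded away from zero.
\end{enumerate}
\end{theorem}

The upper bound in the first part comes from universal compression, a method later
extended to hidden Markov and renewal processes \cite{HJiW24}. That bound makes no
use of the gap, and the third part rests instead on concentration inequalities.
Theorem~\ref{thm:hjw} leaves open the order of $R_{k,n}(\gamma)$ for every
$k\geq3$, and in particular the smallest gap that permits the rate $k^2/n$. It also
leaves open the case $k>\sqrt n$, for which its authors proposed an answer.

\begin{conjecture}[\cite{HJW23}]\label{conj:large}
If $k\gg\sqrt n$, then $R_{k,n}\asymp\log(k^2/n)$.
\end{conjecture}

We settle both problems using a standard smoothing rule from text compression.

\begin{definition}[Witten--Bell smoothing \cite{WB91}]
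If a sample $y\in[k]^N$ contains $\nu$ distinct symbols and contains $j$ exactly
$x_j$ times, let
\[
 \WB(y)_j=\frac{x_j+\nu/k}{N+\nu}\,.
\]
For $N=0$ let $\WB(y)$ be uniform. The \emph{Witten--Bell predictor} applies this
rule to the sample $(X_{t+1}:0\leq t<n,\ X_t=X_n)$.
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
For all $k\geq3$, $n\geq1$, and $0<\gamma\leq1/2$,
\[
 R_{k,n}(\gamma)\asymp
 \log\Big(1+\frac{k^2}n\Big)
 +\frac{k^2}n\log\Big(1+\frac{\min\{n,1/\gamma\}}{k^2}\Big)\,.
\]
The same formula holds for $R_{k,n}$ with $n$ in place of the minimum. The
Witten--Bell predictor attains all of these rates.
\end{theorem}

\begin{remark}
The upper bound does not need reversibility. It holds for every irreducible
stationary chain whose stationary distribution $\pi$ satisfies the Poincar\'e
inequality
\begin{equation}\label{eq:poincare}
 \gamma\Var_\pi(f)\leq\mathcal E(f):=\frac12\sum_{i,j}\pi_iM_{ij}\big(f(i)-f(j)\big)^2
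 \qquad\text{for all }f\,.
\end{equation}
For a reversible chain, \eqref{eq:poincare} says that the second largest
eigenvalue is at most $1-\gamma$.
\end{remark}

\begin{corollary}\label{cor:threshold}
Conjecture~\ref{conj:large} holds. Moreover, if $k\geq3$ and $n/k^2\to\infty$, then
$R_{k,n}(\gamma)=O(k^2/n)$ if and only if $\gamma=\Omega(1/k^2)$.
\end{corollary}

Han, Jana, and Wu also asked for bounds that do not depend on the gap under losses
to which compression does not apply. For total variation, our proof removes the
logarithm that Theorem~\ref{thm:hjw} and Pinsker's inequality would give.

\begin{corollary}\label{cor:tv}
For every stationary chain on $[k]$, the Witten--Bell predictor satisfies
$\E\|M_{X_n}-Q\|_1\lesssim k/\sqrt n$.
\end{corollary}

The concentration inequality in our proof has a consequence for independent
samples as well. Given $N$ samples from $p$ with counts $x_j$, the \emph{add-one
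estimator} is $\hat p_j=(x_j+1)/(N+k)$. Canonne, Sun, and Suresh \cite{CSS23}
showed that, with probability $1-\delta$, its loss exceeds the mean by at most
about $\sqrt k\log^{5/2}(k/\delta)/N$, and that the factor $\sqrt k$ is necessary.
Mourtada \cite{Mou25} proved the uncentered bound $O((k+t\log t)/N)$ for
$t=\log(1/\delta)$, and showed that the term $t\log t$ is necessary. See also
\cite{Sha26} for instance-specific rates. We obtain a centered bound without the
extra logarithms.

\begin{theorem}\label{thm:addone}
Let $d=\sum_j\min\{1,Np_j\}$, so that $d\leq k$. For all $N\geq1$ and $t\geq1$,
\[
 \P\Big(\big|\KL(p\|\hat p)-\E\KL(p\|\hat p)\big|
 >C\,\frac{\sqrt{dt}+t\log(e+t)}N\Big)\leq4e^{-t}\,.
\]
\end{theorem}

Our starting point is an idea of Agrawal \cite{Agr22}. To bound the centered moment
generating function of the empirical relative entropy, he splits each summand into
an increasing and a decreasing part. Cauchy--Schwarz separates the two parts, and
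negative association then reduces each of them to binomials. We apply this argument
to entire counting processes, with a truncation, and so control the Witten--Bell
loss uniformly over a range of sample sizes. The bound depends on an effective
support size, as do the bounds of \cite{Mou25} for data-dependent smoothing at a
fixed sample size.

Uniformity matters because the chain, read backwards from $X_n$, supplies
independent samples from $M_{X_n}$ whose number depends on the samples themselves.
We show that a shortage of samples affects the rate only when it is caused by one
long excursion. We then show that \eqref{eq:poincare} allows only a few states to
have large stationary mass, many likely successors, and long excursions all at once.
This is the source of the threshold $1/k^2$. The lower bound involving $\gamma$
adapts the embedding construction of \cite{HJW23}. Our argument uses stationarity,
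and we do not know the rate for chains started from an arbitrary state.

\section{Proof}

\subsection{Reduction from independent samples to the binomial}

In this subsection and the next, $Y_1,Y_2,\dots$ are independent samples from a
distribution $p$ on $[k]$, and $V$ is a positive integer. Let $S_j(N)$ count the
occurrences of $j$ among $Y_1,\dots,Y_N$, and put
\[
 a_j=\min\{1,Vp_j\}\,,\qquad d=\sum_ja_j\,,\qquad\Lambda(h)=h\log(e+h)\,.
\]
Note that $1\leq d\leq\min\{V,k\}$. We call $(\ind{Y_m=j})_{m\leq2V}$ the $j$th
\emph{column}. For each $m$ the vector $(\ind{Y_m=j})_j$ is multinomial, hence
negatively associated, and independent unions preserve negative association. We
use the following consequence.

\begin{lemma}[Joag-Dev and Proschan \cite{JP83}]\label{lem:na}
Let $f_j$ be a non-negative function of the $j$th column. If the $f_j$ are all
non-decreasing or all non-increasing, then $\E\prod_jf_j\leq\prod_j\E f_j$.
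\end{lemma}

\begin{definition}
With both maxima over $V\leq N\leq2V$, let
\[
 H_j^+=\max_N\Big(\sqrt{S_j(N)}-\sqrt{Np_j}\Big)_+^2\,,\qquad
 H_j^-=\max_N\Big(\sqrt{Np_j}-\sqrt{S_j(N)}\Big)_+^2\,,
\]
and let $H_j=\max\{H_j^+,H_j^-\}+a_j$.
\end{definition}

Thus $H_j^+$ is non-decreasing and $H_j^-$ is non-increasing in the $j$th column.

\begin{lemma}\label{lem:binomial}
$\E e^{H_j/8}\leq1+3a_j$.
\end{lemma}
\begin{proof}
Put $\lambda=Vp_j$. Since $e^{a_j/8}(1+2a_j)\leq1+3a_j$, it is enough to show that
$\E e^{H_j^\pm/8}\leq1+a_j$. If $\lambda\leq1$, this follows from
$H_j^-\leq2\lambda$ and $H_j^+\leq S_j(2V)$, because both $e^{\lambda/4}$ and
$\exp(2\lambda(e^{1/8}-1))$ are at most $1+\lambda$.

Now let $\lambda>1$. Doob's inequality and the usual binomial moment generating
function bounds give, for $x>0$,
\begin{align*}
 \P\Big(\max_{N\leq2V}\big(S_j(N)-Np_j\big)\geq x\Big)&\leq e^{-x^2/(4\lambda+2x/3)}\,,\\
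 \P\Big(\max_{N\leq2V}\big(Np_j-S_j(N)\big)\geq x\Big)&\leq e^{-x^2/(4\lambda)}\,.
\end{align*}
If $H_j^+\geq u>0$, the first event occurs with $x=2\sqrt{u\lambda}+u$, and this $x$
satisfies $x^2\geq u(4\lambda+x)$. If $H_j^-\geq u$, the second occurs with
$x=\sqrt{u\lambda}$. Hence $\P(H_j^\pm\geq u)\leq e^{-u/4}$, and so
$\E e^{H_j^\pm/8}\leq2$.
\end{proof}

The next proposition is our version of the reduction in \cite{Agr22}.

\begin{proposition}\label{prop:split}
Let $Z=\sum_j(Z_j^++Z_j^-)$, where $Z_j^+$ is a non-decreasing and $Z_j^-$ a
non-increasing function of the $j$th column. Suppose that
$0\leq Z_j^\pm\lesssim\Lambda(H_j)$. Then for all $t\geq1$,
\[
 \P\Big(|Z-\E Z|>C\big(\sqrt{dt}+\Lambda(t)\big)\Big)\leq4e^{-t}\,.
\]
Moreover, $\E Z\lesssim d$ and $\|Z-\E Z\|_8\lesssim\sqrt d$.
\end{proposition}
\begin{proof}
By scaling we may assume that $Z_j^\pm\leq\Lambda(H_j)$. Put $u=16(t+\log d)$ and
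$\tilde Z_j^\pm=\min\{Z_j^\pm,\Lambda(u)\}$, and let $\tilde Z$ be the sum of the
truncated variables. Truncation preserves monotonicity, and
$\tilde Z_j^\pm\leq H_j\log(e+u)$.

Let $|\theta|\leq1/(32\log(e+u))$. From $e^y\leq1+y+y^2e^{|y|}$ we get
\[
 \E e^{2\theta\tilde Z_j^\pm}
 \leq1+2\theta\,\E\tilde Z_j^\pm+4\theta^2\,\E\big[\Lambda(H_j)^2e^{H_j/16}\big]
 \leq\exp\big(2\theta\,\E\tilde Z_j^\pm+Ca_j\theta^2\big)\,,
\]
where the last step uses $\Lambda(h)^2e^{h/16}\lesssim e^{h/8}-1$ and
Lemma~\ref{lem:binomial}. Apply Cauchy--Schwarz to separate the two signs, and then
Lemma~\ref{lem:na} to each sign. This gives
\[
 \E e^{\theta(\tilde Z-\E\tilde Z)}
 \leq\prod_{\sigma\in\{+,-\}}\prod_j
 \Big(\E e^{2\theta(\tilde Z_j^\sigma-\E\tilde Z_j^\sigma)}\Big)^{1/2}
 \leq e^{Cd\theta^2}\,.
\]
By the Chernoff bound, with probability at least $1-2e^{-t}$,
\[
 |\tilde Z-\E\tilde Z|\lesssim\sqrt{dt}+t\log(e+u)
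 \lesssim\sqrt{dt}+\Lambda(t)+\log d\lesssim\sqrt{dt}+\Lambda(t)\,.
\]
To undo the truncation, Lemma~\ref{lem:binomial} gives
$\P(Z\neq\tilde Z)\leq3d/(e^{u/8}-1)\leq2e^{-t}$ and
\[
 0\leq\E Z-\E\tilde Z\leq2\sum_j\E\big[\Lambda(H_j)\ind{H_j>u}\big]
 \lesssim de^{-u/16}\leq1\,.
\]
This proves the tail bound, and integrating it gives the moment bound. Finally,
$\E Z\lesssim d$ because $\Lambda(h)\lesssim e^{h/8}-1$.
\end{proof}

\subsection{Bounding the loss on independent samples}

We first compare a single term of the relative entropy with the quantities just
bounded.

\begin{lemma}\label{lem:phi}
Let $\varphi(\lambda,z)=\lambda\log(\lambda/z)-\lambda+z$. For $\lambda>0$ and
$z\geq1$,
\[
 0\leq\varphi(\lambda,z)\lesssim\Lambda\big((\sqrt z-\sqrt\lambda)^2\big)\,.
\]
\end{lemma}
\begin{proof}
We have $\varphi(\lambda,z)=\lambda(r-1-\log r)\geq0$ with $r=z/\lambda$. The ratio
$(r-1-\log r)/(\sqrt r-1)^2$ is bounded for $r\geq1/4$. If $r<1/4$, then
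$\varphi(\lambda,z)\leq\lambda\log\lambda$ and
$(\sqrt z-\sqrt\lambda)^2\geq\lambda/4$.
\end{proof}

We will later condition on an event that involves one of the samples. For this
reason we allow one sample to be replaced arbitrarily.

\begin{proposition}\label{prop:iid}
Let $W$ be the maximum of $N\KL(p\|\WB(y))$ over all $V\leq N\leq2V$ and all
$y\in[k]^N$ that differ from $(Y_1,\dots,Y_N)$ in at most one position. Put
$b=d\log(ek/d)$. Then, for a sufficiently large universal $C$,
\[
 \|W\|_4\lesssim b\qquad\text{and}\qquad\E(W-Cb)_+\lesssim\log(ek)\,.
\]
\end{proposition}
\begin{proof}
Let
\[
 Z=d+\sum_j\big(\Lambda(H_j^+)+\Lambda(H_j^-)\big)\,,\qquad
 \nu_0=\sum_j\ind{S_j(V)\geq1}\,,
\]
so that $\sum_j\Lambda(H_j)\lesssim Z$. We claim that
\begin{equation}\label{eq:deterministic}
 W\lesssim Z\log(ek/\nu_0)\,.
\end{equation}
Fix $N$ and $y$, where $y$ has counts $x_j$ and $\nu$ distinct symbols. Put
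$\lambda_j=Np_j$ and $z_j=\max\{x_j,1\}$. Since $N\log(1+\nu/N)\leq\nu$ and
$\sum_jx_j=\sum_j\lambda_j$,
\begin{equation}\label{eq:decomposition}
 N\KL(p\|\WB(y))\leq
 \sum_j\Big(\lambda_j\log\frac{\lambda_j}{z_j}-\lambda_j+x_j+\ind{x_j\geq1}\Big)
 +\log\frac k\nu\cdot\sum_j\lambda_j\ind{x_j=0}\,.
\end{equation}

Suppose that $a_j=1$. Then $H_j\geq1$ and $|z_j-S_j(N)|\leq1$, so
$(\sqrt{z_j}-\sqrt{\lambda_j})^2\leq2H_j$. By Lemma~\ref{lem:phi}, the $j$th term of
the first sum is at most $\varphi(\lambda_j,z_j)+1\lesssim\Lambda(H_j)$. If
$x_j=0$, then $z_j=1$ and hence $\lambda_j\lesssim H_j$.

Suppose instead that $a_j<1$. Then $\lambda_j\leq2a_j<2$, so the $j$th terms of the
two sums are at most $2x_j$ and $2a_j$. Also
$S_j(N)\leq2H_j^++2\lambda_j\leq4H_j$. The sum of $x_j$ over these $j$ exceeds the
sum of $S_j(N)$ by at most $1\leq d$.

Both sums in \eqref{eq:decomposition} are therefore at most $CZ$. As
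$\nu\geq\max\{1,\nu_0-1\}\geq\nu_0/2$, this proves \eqref{eq:deterministic}.

Proposition~\ref{prop:split} applies to $Z-d$. It also applies to $\nu_0$, since the
two cases above show that $\ind{S_j(V)\geq1}\leq4H_j$. Furthermore,
$\E\nu_0=\sum_j(1-(1-p_j)^V)\geq d/2$. Hence $\|Z\|_8\lesssim d$, and the event
\[
 A=\{Z>\E Z+d\}\cup\{\nu_0<d/4\}
\]
has probability $O(d^{-4})$. Because $\nu_0\geq1$,
\[
 \|\log(ek/\nu_0)\|_8\leq\log(4ek/d)+\P(A)^{1/8}\log d\lesssim\log(ek/d)\,.
\]
Cauchy--Schwarz in \eqref{eq:deterministic} now gives $\|W\|_4\lesssim b$. Outside
$A$ we have $W\leq Cb$, so
\[
 \E(W-Cb)_+\leq\|W\|_4\,\P(A)^{3/4}\lesssim bd^{-3}\leq\log(ek)\,.\qedhere
\]
\end{proof}

\subsection{Reduction from the chain to independent samples}

Every stationary chain on $[k]$ is a mixture of stationary irreducible chains on
subsets of $[k]$. For the upper bounds we may therefore fix one such irreducible
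chain, with stationary distribution $\pi$, and extend it to negative times. Sums
over states range over the support of $\pi$.

Write $\P_i$ and $\E_i$ for probability and expectation given $X_n=i$. Let
$n-T_1>n-T_2>\cdots$ be the times of the earlier visits to $i$. Put $T_0=0$ and
\[
 \tau_m=T_m-T_{m-1}\,,\qquad Y_m=X_{n-T_m+1}\,,\qquad N=\max\{m:T_m\leq n\}\,.
\]
The Witten--Bell predictor is then $\WB(Y_1,\dots,Y_N)$, and we denote its loss by
$\ell$. The following regeneration property is classical.

\begin{lemma}\label{lem:regeneration}
Under $\P_i$ the pairs $(\tau_m,Y_m)$ are independent and identically distributed,
with $Y_m\sim M_i$ and $\E_i\tau_m=1/\pi_i$.
\end{lemma}
\begin{proof}
Fix $m$ paths from $i$ to $i$, none of which visits $i$ in between. By
stationarity, the probability that the trajectory up to time $n$ ends with their
concatenation is $\pi_i$ times the product of their transition probabilities.
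Dividing by $\P(X_n=i)=\pi_i$ shows that the last $m$ excursions are independent,
each distributed as an excursion of the chain started at $i$. The first step of such
an excursion has law $M_i$, and its mean length is $1/\pi_i$ by Kac's formula.
\end{proof}

For each state $i$ define
\[
 v_i=n\pi_i\,,\qquad w_i=v_i\,\P_i(\tau_1>n/4)\,.
\]
Markov's inequality gives $w_i\leq4$. Let $d_i(V)$ and $b_i(V)$ be the values of $d$
and $b$ for $p=M_i$. The function $\omega(x)=x\log(1+k/x)$ is increasing and
$d_i(V)\leq\min\{V,k\}$, so
\begin{equation}\label{eq:b}
 b_i(V)\lesssim\omega(V)\qquad\text{and}\qquad b_i(V)\leq2\sqrt{k\,d_i(V)}\leq2k\,.
\end{equation}
From now on, sums over $V$ range over the powers of two $1,2,4,\dots$.

\begin{proposition}\label{prop:chain}
The risk of the Witten--Bell predictor satisfies
\[
 \E\ell\lesssim\log\Big(1+\frac{k^2}n\Big)+\frac1n\sum_V\Sigma_V\,,
 \qquad\text{where}\quad\Sigma_V=\sum_{i\,:\,v_i>V}w_i\,b_i(V)\,.
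\]
\end{proposition}
\begin{proof}
Fix $i$ and write $v=v_i$. Let $W_V$ be the variable of
Proposition~\ref{prop:iid} for the sequence $(Y_m)$. We split according to the value
of $N$.

If $N=0$, then $\ell\leq\log k\leq\omega(1)$. This event has probability
$\P_i(\tau_1>n)\leq\min\{1,1/v\}$, so it contributes at most $\log(1+k/v)$ to
$\E_i\ell$.

Next let $V_*\geq1$ be the least power of two with $V_*\geq v$. By
Proposition~\ref{prop:iid}, \eqref{eq:b}, and
$\log(ek)\lesssim\omega(1)\leq\omega(V_*)$,
\[
 \E_i\big[\ell\,\ind{N\geq V_*}\big]
 \leq\sup_{V\geq V_*}\frac{Cb_i(V)}V
 +\sum_{V\geq V_*}\frac{\E_i(W_V-Cb_i(V))_+}V
 \lesssim\log\Big(1+\frac k{V_*}\Big)\leq\log\Big(1+\frac kv\Big)\,.
\]

In the remaining case, $V\leq N<2V$ for a power of two $V<v$. Then
$\ell\leq W_V/V$ and $T_{2V}>n$. Let $B_V$ be the event that $T_{2V}>n$ while
$\tau_m\leq n/4$ for all $m\leq2V$. We bound its probability by the stopping argument
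of Hoffmann-J{\o}rgensen \cite{Hof74}. Let $\sigma$ be the first index with
$T_\sigma>n/4$. On $B_V$ we have $\sigma\leq2V$ and $T_\sigma\leq n/2$, and hence
$T_{\sigma+2V}-T_\sigma>n/2$. Since $\sigma$ is a stopping time,
\[
 \P_i(B_V)\leq\P_i(T_{2V}>n/4)\,\P_i(T_{2V}>n/2)\leq32(V/v)^2\,.
\]
By H\"older's inequality, the events $B_V$ contribute at most
\[
 \sum_{V<v}\frac{\|W_V\|_4\,\P_i(B_V)^{3/4}}V
 \lesssim\sum_{V<v}\frac{\omega(v)}v\Big(\frac Vv\Big)^{1/2}
 \lesssim\log\Big(1+\frac kv\Big)\,.
\]

If $V\leq N<2V$ and $B_V$ fails, then $\tau_m>n/4$ for some $m\leq2V$. Let
$W_V^{(m)}$ be computed as $W_V$ is, after $Y_m$ has been replaced by a fresh sample
from $M_i$. It has the law of $W_V$ and is independent of $\tau_m$. The actual sample
differs from the modified one in at most one position, so
$\ell\leq W_V^{(m)}/V$. Summing over $m$, this case contributes at most
\[
 2V\cdot\P_i(\tau_1>n/4)\cdot\frac{\E_iW_V}V\lesssim\frac{w_i\,b_i(V)}v\,.
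\]

Altogether
$\E_i\ell\lesssim\log(1+k/v_i)+v_i^{-1}\sum_{V<v_i}w_ib_i(V)$. Multiply by $\pi_i$
and sum over $i$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \sum_i\pi_i\log\Big(1+\frac k{n\pi_i}\Big)\leq\log\Big(1+\frac{k^2}n\Big)\,,
\end{equation}
which completes the proof.
\end{proof}

\subsection{Bounding the long excursions}

This is the only step of the upper bound that uses the gap. The first inequality
below treats each state separately. The second uses the fact that states with many
likely successors must share some of them, since there are only $k$ states.

\begin{proposition}\label{prop:gap}
Suppose that \eqref{eq:poincare} holds and $n\geq4$. Then $w_i\lesssim1/(\gamma v_i)$
for every $i$, and for every $V\geq1$,
\[
 \sum_{i\,:\,v_i>V}d_i(V)^2\,w_i\lesssim k^2\Big(1+\frac1{\gamma V}\Big)\,.
\]
\end{proposition}
\begin{proof}
Let $h_i(x)$ be the expected time for the chain started at $x$ to hit $i$, with
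$h_i(i)=0$, and put $\eta_i=\sum_x\pi_xh_i(x)$. The stationary chain first visits $i$
at time $t\geq0$ with probability $\pi_i\P_i(\tau_1>t)$. Therefore
\begin{equation}\label{eq:eta}
 \eta_i=\sum_{t\geq0}t\,\pi_i\,\P_i(\tau_1>t)\gtrsim n^2\pi_i\,\P_i(\tau_1>n/4)=nw_i\,.
\end{equation}
Stationarity gives $\mathcal E(f)=\langle f,(I-M)f\rangle_\pi$, and $(I-M)h_i$ equals
$1$ away from $i$. Hence
\begin{equation}\label{eq:energy}
 \mathcal E(h_i)=\eta_i\qquad\text{and}\qquad\Var_\pi(h_i)\leq\eta_i/\gamma\,.
\end{equation}
Since $\Var_\pi(h_i)\geq\pi_i\eta_i^2$, we get $\eta_i\leq1/(\gamma\pi_i)$. Together
with \eqref{eq:eta}, this is the first claim.

For the second, let $U=\{i:v_i>V\}$. For $i,l\in U$ and any state $j$ put
\[
 a_{ij}=\min\{1,VM_{ij}\}\,,\qquad c_j=\sum_{i\in U}a_{ij}\,,\qquad
 G_{il}=\sum_j\frac{a_{ij}a_{lj}}{c_j}\,,
\]
omitting those $j$ with $c_j=0$. The matrix $G$ is positive semidefinite, and its
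$i$th row $G_i$ sums to $d_i=d_i(V)$. As $a_{ij}\leq1$, we have $\tr G\leq k$, and so
\begin{equation}\label{eq:frobenius}
 \sum_{i\in U}\|G_i\|_2^2=\tr(G^2)\leq(\tr G)^2\leq k^2\,.
\end{equation}

Fix $i\in U$ and write $h=h_i$. Passing from $i$ to $l\in U$ through a common
successor $j$ gives the identity
\[
 d_i\eta_i=\sum_lG_{il}\big(\eta_i-h(l)\big)
 +\sum_{j,l}\frac{a_{ij}a_{lj}}{c_j}\big(h(l)-h(j)\big)
 +\sum_ja_{ij}\big(h(j)-h(i)\big)\,.
\]
We bound each sum by Cauchy--Schwarz. Since $\pi_l>V/n$ on $U$, \eqref{eq:energy}
shows that the first is at most $\|G_i\|_2\sqrt{n\eta_i/(\gamma V)}$. The weights in
the second add up to $d_i$ and satisfy
$a_{ij}a_{lj}/c_j\leq a_{lj}\leq n\pi_lM_{lj}$. The second sum is thus at most
$\sqrt{2nd_i\mathcal E(h)}=\sqrt{2nd_i\eta_i}$. The same bound holds for the third,
whose weights add up to $d_i$ and satisfy $a_{ij}\leq n\pi_iM_{ij}$. Squaring and
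using \eqref{eq:eta}, we obtain
\[
 d_i^2w_i\lesssim\frac{d_i^2\eta_i}n\lesssim\frac{\|G_i\|_2^2}{\gamma V}+d_i\,.
\]
Now sum over $i\in U$, using \eqref{eq:frobenius} and $d_i\leq k$.
\end{proof}

\subsection{Bounding the risk from below}

Each lower bound puts a prior on the chain and bounds the average risk of an
arbitrary predictor. For $m\geq2$, let $\theta_{ij}=\theta_{ji}$, $i<j$, be
independent with density $4\cos^2(2\pi(\theta-3/4))$ on $[1/2,1]$. Let $P$ be the
symmetric stochastic matrix on $[m]$ with $P_{ij}=\theta_{ij}/m$ for $i\neq j$. Its
diagonal entries are at least $1/m$. Since all entries are at least $1/(2m)$, its
absolute spectral gap is at least $1/2$.

\begin{lemma}\label{lem:vantrees}
Let $\xi_0,\dots,\xi_t$ be the stationary chain with matrix $P$, where $t\geq0$. For
every non-negative vector $Q$ computed from this trajectory,
\[
 \E\sum_{j=1}^m\Big(\sqrt{P_{\xi_tj}}-\sqrt{Q_j}\Big)^2\gtrsim\frac{m^2}{m^2+t}\,.
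\]
\end{lemma}
\begin{proof}
Let $\hat\theta_{ij}$ be the point of $[1/2,1]$ closest to
$mQ_j(\xi_0,\dots,\xi_{t-1},i)$. Given $\theta$ and $\xi_0,\dots,\xi_{t-1}$, each
value of $\xi_t$ has probability at least $1/(2m)$. The left side is therefore at
least
\[
 \frac1{8m^2}\sum_{i\neq j}\E(\theta_{ij}-\hat\theta_{ij})^2\,.
\]
Condition on all parameters other than $\theta_{ij}$. The van Trees inequality
\cite{GL95} bounds the mean squared error below by $1/(I_0+I)$, where $I_0$ is the
Fisher information of the prior and $I$ is the mean Fisher information of the data.
It applies because the likelihood is smooth and positive and the prior density
vanishes at the endpoints. Here $I_0$ is a finite constant. The initial state is
uniform, and each transition contributes
\[
 \frac1m\cdot\frac1{m^2}\Big(\frac2{P_{ij}}+\frac1{P_{ii}}+\frac1{P_{jj}}\Big)\leq\frac6{m^2}
\]
to the information. Thus $I\leq6t/m^2$, and the lemma follows.
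\end{proof}

\begin{proposition}\label{prop:lowergap}
For $k\geq3$, $n\geq1$, and $0<\gamma\leq1/2$,
\[
 R_{k,n}(\gamma)\gtrsim\frac{k^2}{k^2+n}
 +\frac{k^2}n\log\Big(1+\frac{\min\{n,1/\gamma\}}{k^2}\Big)\,.
\]
\end{proposition}
\begin{proof}
Recall that $\KL(p\|q)\geq\sum_j(\sqrt{p_j}-\sqrt{q_j})^2$. Lemma~\ref{lem:vantrees}
with $m=k$ and $t=n$ gives the first term. The second term is at most $1$, so we may
assume that $n\geq2$.

Following \cite{HJW23}, we attach $P$ to one further state in which the chain waits
for a long time. Take $m=k-1$, $\alpha=1/n$, and $\rho=\max\{\gamma,1/n\}$. For
$i,j\in[m]$ put
\[
 M_{kk}=1-\alpha\,,\qquad M_{kj}=\alpha/m\,,\qquad M_{ik}=\rho\,,\qquad
 M_{ij}=(1-\rho)P_{ij}\,.
\]
This chain is irreducible and reversible, with $\pi_k=\rho/(\alpha+\rho)\geq1/2$.
Its eigenvalues other than $1$ are $1-\alpha-\rho\in[0,1-\gamma]$ and $(1-\rho)$
times the non-trivial eigenvalues of $P$. Its absolute gap is therefore at least
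$\gamma$.

For $0\leq t<1/\rho$, let $A_t$ be the event that $X_0,\dots,X_{n-t-1}$ all equal $k$
and $X_{n-t},\dots,X_n$ all lie in $[m]$. These events are disjoint, and for every
$\theta$,
\[
 \P(A_t\mid\theta)=\pi_k(1-\alpha)^{n-t-1}\alpha(1-\rho)^t\gtrsim1/n\,.
\]
This probability does not depend on $\theta$. Given $A_t$, the parameter thus
retains its prior, and the last $t+1$ states form a stationary chain with matrix
$P$. Applying Lemma~\ref{lem:vantrees} to $Q/(1-\rho)$ yields
\[
 R_{k,n}(\gamma)\gtrsim\frac1n\sum_{0\leq t<1/\rho}\frac{m^2}{m^2+t}
 \geq\frac{m^2}n\log\Big(1+\frac1{\rho m^2}\Big)\,.\qedhere
\]
\end{proof}

For very large state spaces we use a sparse random graph, chosen so that most edges
at the current state have not yet been crossed.

\begin{proposition}\label{prop:lowerlarge}
If $k^2/n$ exceeds a sufficiently large universal constant, then
$R_{k,n}(1/2)\gtrsim\log(k^2/n)$.
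\end{proposition}
\begin{proof}
Let $g=\lceil100(1+n/k)\rceil$ and $s=\lfloor k/g\rfloor$. We have
$k/g\gtrsim\min\{k,k^2/n\}\geq\sqrt{k^2/n}$. Hence $s\gtrsim\sqrt{k^2/n}$, $s\geq2$,
and $gs\geq k/2$. Fix $g$ disjoint groups of $s$ states, and join each pair of groups
by an independent uniformly random perfect matching.

At each step the chain tosses a fair coin. On heads it jumps to a uniform state. On
tails it crosses a uniformly chosen edge at the current state, or stays put if that
state is in no group. The transition matrix is symmetric with all entries at least
$1/(2k)$, so its absolute gap is at least $1/2$.

We condition on the trajectory and its coin tosses. The matchings are then uniform
among those containing the edges that were crossed. Suppose that $X_n$ lies in a
group $A$. Call another group $B$ \emph{fresh} if the edge from $X_n$ to $B$ was not
crossed and at most $s/2$ edges between $A$ and $B$ were crossed. Let $F$ be the
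number of fresh groups, with $F=0$ if $X_n$ is in no group. Let $S$ be the set of
neighbors of $X_n$ in the fresh groups.

Each of these neighbors is conditionally uniform on at least $s/2$ states of its
group. The conditional mean of $Q(S)$ is therefore at most $2/s$, while
$M_{X_n}(S)\geq F/(2g)$. Data processing gives
$\KL(p\|Q)\geq p(S)\log(1/Q(S))-\log2$. By Jensen's inequality, the average risk is at
least
\begin{equation}\label{eq:fresh}
 \frac{\E F}{2g}\log\frac s2-\log2\,.
\end{equation}

If some toss between times $t$ and $n$ is heads, then $X_n$ is uniform and
independent of $X_t$. The expected number of $t\in\{0,\dots,n\}$ with $X_t=X_n$ is
thus at most $2+(n+1)/k$. Likewise, the expected number with $X_t$ in the group of
$X_n$ is at most $2+(n+1)s/k$. Each visit accounts for at most two crossed edges.
Since $X_n$ lies in a group with probability at least $1/2$,
\[
 \E F\geq\frac{g-1}2-2\Big(2+\frac{n+1}k\Big)-\frac4s\Big(2+\frac{(n+1)s}k\Big)
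 \geq\frac{g-1}2-18-\frac{6n}k\geq\frac g4\,.
\]
Hence \eqref{eq:fresh} is at least $\frac18\log(s/2)-\log2\gtrsim\log(k^2/n)$.
\end{proof}

\subsection{Combining the bounds}

\begin{theorem}[Theorem~\ref{thm:main} restated]
Let $k\geq3$, $n\geq1$, $0<\gamma\leq1/2$, and $L=\min\{n,1/\gamma\}$. Then
\[
 R_{k,n}(\gamma)\asymp\log\Big(1+\frac{k^2}n\Big)+\frac{k^2}n\log\Big(1+\frac L{k^2}\Big)\,,
\]
and the same holds for $R_{k,n}$ with $L=n$. The Witten--Bell predictor attains
these rates.
\end{theorem}
\begin{proof}
The lower bounds follow from Propositions~\ref{prop:lowergap}
and~\ref{prop:lowerlarge}, together with $R_{k,n}\geq R_{k,n}(1/(2n))$. For the upper
bounds we estimate the sum in Proposition~\ref{prop:chain}.

Suppose first that $n\leq k^2$. For $V\leq v$ we have
$\omega(V)\leq V\log(1+k/v)+V\log(v/V)$, so
$\sum_{V<v}\omega(V)\lesssim v(1+\log(1+k/v))$. By $w_i\leq4$, \eqref{eq:b}, and
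\eqref{eq:jensen},
\[
 \frac1n\sum_V\Sigma_V\lesssim\sum_i\pi_i\Big(1+\log\Big(1+\frac k{v_i}\Big)\Big)
 \lesssim\log\Big(1+\frac{k^2}n\Big)\,.
\]

Now let $n>k^2$. It suffices to show that
$\sum_V\Sigma_V\lesssim k^2\log(2+L/k^2)$. Put $V_0=k+L/k$. From $w_i\leq4$ and
\eqref{eq:b} we get $\Sigma_V\lesssim k^2\min\{1,\sqrt{V/k}\}$, and hence
\[
 \sum_{V\leq V_0}\Sigma_V\lesssim k^2\log(2+L/k^2)\,.
\]
We show that the terms with $V>V_0$ add up to $O(k^2)$.

At most $n/V$ states have $v_i>V$, so $\Sigma_V\lesssim kn/V$. If $L=n$, then
$V_0\geq n/k$ and this finishes the proof. No gap has been used so far, so the bound
on $R_{k,n}$ is also proved.

Otherwise $L=1/\gamma$ and $V_0\geq1/(\gamma k)$. For $V\leq1/\gamma$ we use
$w_i\lesssim w_i^{1/4}$, \eqref{eq:b}, H\"older's inequality, and the second part of
Proposition~\ref{prop:gap}:
\[
 \Sigma_V\lesssim\sqrt k\sum_{i\,:\,v_i>V}\big(d_i(V)^2w_i\big)^{1/4}
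 \lesssim\sqrt k\cdot k^{3/4}\Big(\frac{k^2}{\gamma V}\Big)^{1/4}
 =\frac{k^2}{(\gamma kV)^{1/4}}\,.
\]
These bounds sum to $O(k^2)$ over $V>V_0$. For $V>1/\gamma$, the first part of
Proposition~\ref{prop:gap} gives $\Sigma_V\lesssim k^2/(\gamma V)$, and these bounds
also sum to $O(k^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The second term in Theorem~\ref{thm:main} is at most $1$, so
$R_{k,n}\asymp\log(1+k^2/n)$ whenever $n\leq k^2$. If $n/k^2\to\infty$, the first term
has order $k^2/n$, and the second is $O(k^2/n)$ exactly when $1/\gamma=O(k^2)$. Gaps
larger than $1/2$ are covered because $R_{k,n}(\gamma)$ is non-increasing in $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
We use the notation from the proof of Proposition~\ref{prop:chain}. We have
$\|W_V\|_4\lesssim k$ and $\P_i(N<2V)\leq\min\{1,2V/v_i\}$. By H\"older's inequality,
\[
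 \E_i\sqrt\ell\lesssim\sqrt{\log k}\,\min\Big\{1,\frac1{v_i}\Big\}
 +\sum_V\sqrt{\frac kV}\,\min\Big\{1,\frac V{v_i}\Big\}^{7/8}
 \lesssim\sqrt{\frac k{v_i}}\,.
\]
Thus $\E\sqrt\ell\lesssim\sqrt{k/n}\sum_i\sqrt{\pi_i}\leq k/\sqrt n$, and Pinsker's
inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addone}]
Take $V=N$, and write $\lambda_j=Np_j$ and $x_j=S_j(N)$. Since $\sum_jx_j=N$, the
variable $N\KL(p\|\hat p)$ differs by a constant from $\sum_jg_j(x_j)$, where
\[
 g_j(x)=
 \begin{cases}
  \varphi(\lambda_j,x+1)&\text{if }\lambda_j\geq1\,,\\
  x-\lambda_j\log(1+x)&\text{if }\lambda_j<1\,.
 \end{cases}
\]
Each $g_j$ is convex and non-negative on $[0,\infty)$ and vanishes at
$(\lambda_j-1)_+$. Cutting it at that point writes it as the sum of a non-negative
non-decreasing function and a non-negative non-increasing one.

If $\lambda_j\geq1$, then $(\sqrt{x_j+1}-\sqrt{\lambda_j})^2\leq2H_j$, so
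$g_j(x_j)\lesssim\Lambda(H_j)$ by Lemma~\ref{lem:phi}. If $\lambda_j<1$, then
$g_j(x_j)\leq x_j\leq2H_j^++2\lambda_j\leq2H_j$. The theorem now follows from
Proposition~\ref{prop:split}.
\end{proof}

\end{document}
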